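\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Acon}{A_{\mathrm{con}}}
\newcommand{\Bcon}{B_{\mathrm{con}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\ct}{\mathbin{\widehat{\otimes}}}
\newcommand{\Rh}{\widehat{R}^{\mathrm{e}}}
\newcommand{\Ah}{\widehat{A}^{\mathrm{e}}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\rmH}{\mathrm{H}}
\DeclareMathOperator{\HH}{HH}
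\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Doubled tilting complexes and Tjurina algebras]{Doubled tilting complexes, Tjurina algebras, and the Donovan--Wemyss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given two smooth $3$-fold flops whose contraction algebras are derived equivalent, this paper glues two copies of a tilting complex into one complex $W$ of bimodules over the two noncommutative crepant resolutions. The centre of either resolution surjects onto the endomorphism ring of $W$, with kernel the Jacobian ideal.

The two base singularities therefore have the same Tjurina algebra, and so are isomorphic. This gives a short proof of the Donovan--Wemyss conjecture, for any number of curves, which uses only derived categories of ordinary rings.
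\end{abstract}
\maketitle

\section{Introduction}

Minimal models of a $3$-fold need not be unique, and flops are the operations that pass between them. To each flopping contraction $X\to\Spec R$, Donovan and Wemyss attached a finite dimensional algebra $\Acon$, the contraction algebra, and they conjectured that it determines the complete local ring $R$ whenever $X$ is smooth \cite[1.4]{DW1}, \cite[1.3]{August}. The conjecture has since been proved twice \cite{JM,JKM,KLW}, and it is the first step in the classification of smooth flops in \cite{BW}.

Both proofs use $A_\infty$-structures to recover a DG-algebra from $\Acon$, and then appeal to a theorem of Hua--Keller to recover $R$ from that DG-algebra. This paper shows that both stages can be bypassed. The proof takes the cone of one morphism between bimodule complexes, and computes its endomorphism ring. We outline these two steps in turn.

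\subsection{The doubled tilting complex}
Consider two smooth flopping contractions, with bases $R_1,R_2$ and noncommutative crepant resolutions (NCCRs) $A,B$. The contraction algebras $\Acon$ and $\Bcon$ are quotients of $A$ and $B$. If they are derived equivalent, then there is a two-sided tilting complex $T$ between them, which we view as a complex of $A$-$B$-bimodules. When $\Acon\cong\Bcon$, one can take $T=\Acon$.

\begin{prop}[\ref{prop:W}]\label{intro:W}
There is a triangle $T[2]\to W\to T\to T[3]$ of complexes of $A$-$B$-bimodules such that
\[
\Acon\Lt_AW\cong T\oplus T[5]\cong W\Lt_B\Bcon.
\]
\end{prop}

We call $W$ a \emph{doubled tilting complex}. The only obstruction to finding a map $T\to T[3]$ which gives the left hand isomorphism lies in $\HH^4(B,\Bcon)$, and this group vanishes since $B$ has global dimension three. The same holds on the right, and a general linear combination of the two maps works on both sides at once.

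\subsection{The Tjurina algebra}
Each $R_i$ is an isolated hypersurface singularity. Write $J_i\subseteq R_i$ for the ideal generated by the partial derivatives of its equation, so that $R_i/J_i$ is the Tjurina algebra. As the centres of $A$ and $B$, both $R_1$ and $R_2$ act on $W$.

\begin{thm}[\ref{thm:End}]\label{intro:End}
These actions induce isomorphisms of algebras
\[
R_1/J_1\xrightarrow{\ \sim\ }\End_{A,B}(W)\xleftarrow{\ \sim\ }R_2/J_2.
\]
\end{thm}

Indeed, \ref{intro:W} identifies $\End_{A,B}(W)$ with a group that depends only on $A$. One exact sequence and one Koszul complex then show that this group is $R_1/J_1$.

\subsection{Application: classifying flops}
By the Mather--Yau theorem, an isolated hypersurface singularity of given dimension is determined by its Tjurina algebra. This yields the following.

\begin{cor}[\ref{thm:main}, \ref{cor:single}, Donovan--Wemyss conjecture]\label{intro:main}
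For $i=1,2$, let $X_i\to\Spec R_i$ be a $3$-fold flopping contraction with $X_i$ smooth and $R_i$ complete local, and let $\Acon,\Bcon$ be the two contraction algebras. Then
\[
R_1\cong R_2\iff\Db(\fmod\Acon)\simeq\Db(\fmod\Bcon).
\]
If each contraction has a single exceptional curve, these hold if and only if $\Acon\cong\Bcon$.
\end{cor}

\subsection*{Relation to Literature}
The first proof of \ref{intro:main}, by Jasso--Keller--Muro \cite{JM,JKM}, rests on an obstruction theory for $A_\infty$-structures. The second, by Karmazyn--Lepri--Wemyss \cite[7.2, 8.13]{KLW}, uses strictly unital minimal models and Koszul duality, with a further extension to $A_\infty$-categories when there are several curves. Both use \cite{August} to replace a derived equivalence by an isomorphism. Both also finish by quoting \cite[5.9]{HK}, which computes $\HH^0$ of the DG singularity category by way of singular Hochschild cohomology.

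None of this is used below to prove $(\Leftarrow)$, which is the content of the conjecture. Beyond textbook homological algebra, the inputs are the standard properties of NCCRs listed in \ref{setup:A}, Rickard's two-sided tilting complexes, Tate's resolution, and the Mather--Yau theorem. The number of curves plays no role. On the other hand, \cite{JM,KLW} also contain general results on DG and $A_\infty$-algebras, which are neither needed nor reproved here.

Several of the ideas below come from earlier work. The plan of reaching $R$ through its Tjurina algebra is due to Hua \cite{Hua} and Hua--Keller \cite{HK}, and the calculation in \ref{thm:End} is an elementary counterpart of \cite[5.9]{HK}. Lemma~\ref{lem:spherical} is the bimodule form of the fact that $\Acon$ is spherical \cite{DW1,DW2}, and its proof follows \cite[7.1]{KLW}; the resulting four-periodicity is central to both previous proofs. The complex $\Gamma$ in \S\ref{sec:reconstruct} underlies the derived contraction algebra \cite{KY,Booth1}, which also classifies singular flops \cite{Booth2}, although we make no use of its multiplication. Lastly, \ref{lem:Tor} is part of the classical calculation of the Hochschild homology of complete intersections \cite{Wolffhardt}, and \ref{lem:duality} is a form of Van den Bergh duality \cite{VdB1}. What is new is the complex $W$, and its use in comparing the two singularities.

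\subsection*{Conventions}
All algebras, homomorphisms and equivalences are $\C$-linear, and $D=\Hom_\C(-,\C)$. Modules are right modules unless stated otherwise. Complexes are graded cohomologically. A complex \emph{lies in} a set of degrees if its cohomology vanishes in all other degrees, and it is \emph{finite} if its total cohomology is finite dimensional.

For algebras $A$ and $B$, write $\rmD(A,B)$ for the derived category of all $A$-$B$-bimodules on which $\C$ acts centrally, and $\Hom_{A,B}$ for its morphisms. Restriction of scalars is omitted from the notation. Set $\HH^n(A,N)=\Hom_{A,A}(A,N[n])$. For $U,V\in\rmD(A,B)$, the tensor--Hom adjunction reads
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom_{A,B}(U,V[n])&\cong\HH^n(A,\RHom_B(U,V))\\
&\cong\HH^n(B,\RHom_{A^{\op}}(U,V)).
\end{aligned}
\end{equation}

\section{Doubled tilting complexes}

This section constructs the complex $W$, and then describes its derived endomorphisms as a one-sided module.

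\subsection{Generalities}
The following lists the properties of an NCCR that will be used. They are checked for flops in \S\ref{sec:flopsetup}.

\begin{setup}\label{setup:A}
Let $R=\C[[x_1,\hdots,x_4]]/(f)$ be an isolated singularity, where $f$ has order at least two. Write $\m$ for its maximal ideal, and $J=(\partial_1f,\hdots,\partial_4f)\subseteq R$. Let $A$ be an algebra with centre $R$, which is finitely generated as an $R$-module. Let $e\in A$ be an idempotent, set $\Acon=A/AeA$, and assume the following.
\begin{enumerate}
\item\label{A:CM} $eAe=R$, the $R$-modules $Ae$ and $eA$ are maximal Cohen--Macaulay, and multiplication $eA\times Ae\to R$ identifies each with the $R$-dual of the other.
\item\label{A:CY} $A$ has global dimension three, and $D\Ext^i_A(U,V)\cong\Ext^{3-i}_A(V,U)$, functorially in finite dimensional modules $U$ and $V$.
\item\label{A:sym} $\Acon$ is finite dimensional, and $D\Acon\cong\Acon$ as bimodules.
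\end{enumerate}
\end{setup}

These conditions also hold for $A^{\op}$, so each result below has a mirror image in which left and right are exchanged.

\begin{lemma}\label{lem:HH}
Under Setup~\textnormal{\ref{setup:A}}, let $N$ be a finite dimensional $A$-bimodule. Then $\HH^n(A,N)$ is finite dimensional for all $n$, and is zero for $n\geq4$.
\end{lemma}
\begin{proof}
By induction on length we can assume that $N$ is simple. Since $\C$ is algebraically closed, $N\cong\Hom_\C(S,S')$ for simple $A$-modules $S,S'$. For every bimodule $P$, adjunction gives
\begin{equation}\label{eq:simple}
\RHom_{A,A}(P,\Hom_\C(S,S'))\cong\RHom_A(S\Lt_AP,S').
\end{equation}
Taking $P=A$ shows that $\HH^n(A,N)\cong\Ext^n_A(S,S')$, so both claims follow from \ref{setup:A}\eqref{A:CY}.
\end{proof}

\begin{lemma}\label{lem:spherical}
Under Setup~\textnormal{\ref{setup:A}}, the multiplication map fits into a triangle
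\[
\Acon[3]\to\Acon\Lt_A\Acon\to\Acon\to\Acon[4]
\]
in $\rmD(\Acon,\Acon)$.
\end{lemma}
\begin{proof}
There are isomorphisms of bimodules
\begin{align*}
\Tor_i^A(\Acon,\Acon)&\cong D\Ext^i_A(\Acon,D\Acon)\tag{adjunction}\\
&\cong D\Ext^i_A(\Acon,\Acon)\tag{by \ref{setup:A}\eqref{A:sym}}\\
&\cong\Ext^{3-i}_A(\Acon,\Acon).\tag{by \ref{setup:A}\eqref{A:CY}}
\end{align*}
Thus $\Tor_i=0$ for $i>3$, whilst $\Tor_3\cong\Acon$ and $\Tor_2\cong\Ext^1\cong D\Tor_1$. The ideal $I=AeA$ is idempotent, so $\Tor_1\cong I/I^2=0$. Since multiplication identifies $\Tor_0$ with $\Acon$, the required triangle is the truncation triangle.
\end{proof}

\subsection{The construction}
We now compare two such algebras.

\begin{setup}\label{setup:AB}
Suppose that $A$ and $B$ both satisfy \ref{setup:A}, with centres $R_1,R_2$ and Jacobian ideals $J_1,J_2$, and that $\Db(\fmod\Acon)\simeq\Db(\fmod\Bcon)$ as triangulated categories. By \cite[\S3--4]{Rickard} there is a two-sided tilting complex $T\in\rmD(\Acon,\Bcon)$. In particular $T$ is finite, and there are isomorphisms of bimodule complexes
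\begin{equation}\label{eq:tilt}
\RHom_{\Bcon}(T,T)\cong\Acon,\qquad\RHom_{\Acon^{\op}}(T,T)\cong\Bcon.
\end{equation}
\end{setup}

The triangle in \ref{lem:spherical} need not split. The key observation is that after tensoring with $T$, it does split once the right action of $\Bcon$ is restricted to $B$.

\begin{prop}\label{prop:W}
Under Setup~\textnormal{\ref{setup:AB}}, there is a triangle
\begin{equation}\label{eq:W}
T[2]\to W\to T\xrightarrow{\xi}T[3]
\end{equation}
in $\rmD(A,B)$ for which the following hold.
\begin{enumerate}
\item\label{W:left} $\Acon\Lt_AW\cong T\oplus T[5]$ in $\rmD(\Acon,B)$.
\item\label{W:right} $W\Lt_B\Bcon\cong T\oplus T[5]$ in $\rmD(A,\Bcon)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:adj} and \eqref{eq:tilt}, $\Hom_{\Acon,B}(T,T[n])\cong\HH^n(B,\Bcon)$. Hence by \ref{lem:HH} the algebra $\End_{\Acon,B}(T)$ is finite dimensional, and
\begin{equation}\label{eq:vanish}
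\Hom_{\Acon,B}(T,T[n])=0\quad\text{for }n\geq4.
\end{equation}
Applying $-\Lt_{\Acon}T$ to \ref{lem:spherical} gives a triangle
\[
T[3]\xrightarrow{\iota}\Acon\Lt_AT\xrightarrow{\mu}T\to T[4]
\]
in $\rmD(\Acon,B)$, where $\mu$ is the counit of the adjunction between extension and restriction of scalars. The last map is zero by \eqref{eq:vanish}. We may thus identify $\Acon\Lt_AT$ with $T\oplus T[3]$, in such a way that $\iota$ is the inclusion and $\mu$ is the projection.

Consider the linear map
\[
\lambda\colon\Hom_{A,B}(T,T[3])\to\End_{\Acon,B}(T[3]),\qquad\xi\mapsto\mu[3]\circ(\Acon\Lt_A\xi)\circ\iota.
\]
This is the adjunction isomorphism onto $\Hom_{\Acon,B}(\Acon\Lt_AT,T[3])$, followed by precomposition with the split monomorphism $\iota$. It is therefore surjective, so there exists $\xi_1$ with $\lambda(\xi_1)=\Id$. The mirror argument gives a linear map $\rho$ from $\Hom_{A,B}(T,T[3])$ to the finite dimensional algebra $\End_{A,\Bcon}(T[3])$, together with $\xi_2$ such that $\rho(\xi_2)=\Id$. An element of a finite dimensional algebra has only finitely many eigenvalues, so we can choose $c\in\C$ such that for $\xi=\xi_1+c\,\xi_2$, both
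\[
\lambda(\xi)=\Id+c\,\lambda(\xi_2)\qquad\text{and}\qquad\rho(\xi)=\rho(\xi_1)+c\Id
\]
are invertible. Set $W=\cone(\xi)[-1]$.

Under the above identification,
\[
\Acon\Lt_A\xi=\begin{pmatrix}*&\lambda(\xi)\\ *&*\end{pmatrix}\colon T\oplus T[3]\to T[3]\oplus T[6].
\]
Since $\lambda(\xi)$ is invertible, row and column operations clear the two diagonal entries. The bottom left entry is a map $T\to T[6]$, so is zero by \eqref{eq:vanish}. The cone is thus $T[1]\oplus T[6]$, which proves (1). Part (2) follows in the same way, using $\rho(\xi)$.
\end{proof}

\begin{defin}
A complex $W$ as in \ref{prop:W} is called a \emph{doubled tilting complex}.
\end{defin}

\subsection{One-sided endomorphisms}
Fix a doubled tilting complex $W$.

\begin{notation}\label{not:Z}
Set $E=\RHom_B(W,W)\in\rmD(A,A)$ and $Z=\tau_{\leq0}E$. By \eqref{eq:adj}, and since $A$ lies in degree zero,
\begin{equation}\label{eq:EndZ}
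\End_{A,B}(W)\cong\HH^0(A,E)\cong\HH^0(A,Z).
\end{equation}
Write $u\colon A\to Z$ for the morphism corresponding to $\Id_W$. By naturality, multiplication by $r\in R_1$ on $W$ corresponds to $u\circ r$.
\end{notation}

\begin{lemma}\label{lem:Z}
With notation as in \textnormal{\ref{not:Z}},
\begin{enumerate}
\item\label{Z:1} $Z$ is finite, it lies in degrees $-2$ and $0$, and $eZ$ is acyclic;
\item\label{Z:2} the cone of $\Acon\Lt_Au\colon\Acon\to\Acon\Lt_AZ$ lies in degrees $\leq-5$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Adjunction, \ref{prop:W}\eqref{W:right} and \eqref{eq:tilt} give isomorphisms in $\rmD(A,A)$
\begin{equation}\label{eq:WT}
\RHom_B(W,T)\cong\RHom_{\Bcon}(T\oplus T[5],T)\cong\Acon\oplus\Acon[-5].
\end{equation}
Now apply $\RHom_B(W,-)$ to \eqref{eq:W}. The long exact sequence shows that the bimodule $\rmH^i(E)$ is isomorphic to $\Acon$ for $i=-2,0,3,5$, and is zero otherwise. This implies (1).

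(2) The map $\rmH^0(u)$ is the ring homomorphism $A\to\End_{\rmD(B)}(W)=\rmH^0(E)$ through which $A$ acts on $\rmH^0(E)$. Its kernel is thus the annihilator of the left module $\rmH^0(E)\cong\Acon$, namely $AeA$. Comparing dimensions, it induces an isomorphism $\Acon\to\rmH^0(Z)$. Hence $\Acon\Lt_Au$ is an isomorphism on $\rmH^0$, and it remains to show that $\rmH^i(\Acon\Lt_AZ)=0$ for $-4\leq i\leq-1$.

Since $W$ is finite and $B$ is noetherian of finite global dimension, $W$ is perfect over $B$. Consequently
\begin{align*}
\Acon\Lt_AE&\cong\RHom_B(W,\Acon\Lt_AW)\tag{$W$ is perfect}\\
&\cong\RHom_B(W,T\oplus T[5]),\tag{by \ref{prop:W}\eqref{W:left}}
\end{align*}
which by \eqref{eq:WT} lies in degrees $-5,0,5$. Further, $\tau_{>0}E$ lies in degrees $\geq3$ and $A$ has global dimension three, so $\Acon\Lt_A\tau_{>0}E$ lies in degrees $\geq0$. Thus for $-4\leq i\leq-1$, both outer terms vanish in the exact sequence
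\[
\rmH^{i-1}(\Acon\Lt_A\tau_{>0}E)\to\rmH^i(\Acon\Lt_AZ)\to\rmH^i(\Acon\Lt_AE).\qedhere
\]
\end{proof}

\section{Recovering the Tjurina algebra}

This section shows that the two properties in \ref{lem:Z} force $\HH^0(A,Z)$ to be the Tjurina algebra. The three lemmas in \S\ref{sec:prelim} are variants of standard facts, and involve only the one algebra $A$ of Setup~\ref{setup:A}.

\subsection{Completed bimodules}\label{sec:prelim}
In order to work over noetherian rings, we complete the enveloping algebras. Set
\[
\Rh=\C[[x_1,\hdots,x_4,y_1,\hdots,y_4]]/(f(x),f(y)),
\]
where $R$ acts on the left via $x$ and on the right via $y$. This is a Gorenstein local ring of dimension six, and $R$ is its quotient by the elements $y_i-x_i$. For finitely generated $R$-modules $U$ and $V$, the completed tensor product
\[
U\ct V=U\otimes_R\Rh\otimes_RV\cong\varprojlim\,(U/\m^nU)\otimes_\C(V/\m^nV)
\]
is exact in each variable, by Artin--Rees. In particular $\Rh$ is flat over $R$ on either side, and $\Rh\otimes_RV$ is flat over $R$ on the left.

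The algebra $\Ah=A\ct A^{\op}$ is module-finite over $\Rh$, so it is noetherian and semiperfect. An $\Ah$-module will mean a left module, and $\Hom_{\Ah}$ denotes morphisms in the derived category of these. Every $\Ah$-module restricts to an $A$-bimodule, and $A$ is itself an $\Ah$-module, with endomorphism ring $R$.

\begin{lemma}\label{lem:compare}
Under Setup~\textnormal{\ref{setup:A}}, the following hold.
\begin{enumerate}
\item\label{cmp:1} If $N$ is a finite complex of $\Ah$-modules, then restriction $\Hom_{\Ah}(A,N)\to\HH^0(A,N)$ is bijective.
\item\label{cmp:2} $A$ has projective dimension at most three over $\Ah$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\to A$ be a minimal projective resolution over $\Ah$, and let $N=\Hom_\C(S,S')$ be a simple $\Ah$-module. The bimodule $\Ah=A\otimes_R(\Rh\otimes_RA)$ is flat as a left $A$-module, and $S\otimes_A\Ah=S\ct A=S\otimes_\C A$ is a free right $A$-module. So by \eqref{eq:simple}, evaluation at $1$ is an isomorphism $\RHom_{A,A}(\Ah,N)\cong N$. It follows that the complex of $\Ah$-linear maps from $P$ to $N$ also computes $\HH^*(A,N)$. Thus (1) holds for all shifts of simple modules, and hence by the five lemma for all finite complexes. In particular $\Ext^4_{\Ah}(A,-)$ vanishes on simples by \ref{lem:HH}, so (2) follows from the minimality of $P$.
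\end{proof}

Write $\Omega_n$ for the $R$-module $\Tor_n^{\Rh}(R,R)$. The Jacobian ideal enters as follows.

\begin{lemma}\label{lem:Tor}
The module $\Omega_2$ is torsion-free, and the image of any $R$-linear map $\Omega_3\to R$ equals $sJ$ for some $s\in R$.
\end{lemma}
\begin{proof}
In $R[[y_1,\hdots,y_4]]$ the elements $y_i-x_i$ form a regular sequence, and the non-zero-divisor $f(y)$ can be written as $\sum g_i(y_i-x_i)$, where $g_i$ restricts to $\partial_if$ on $y=x$. In this situation \cite[Theorem 4]{Tate} states that a free $\Rh$-resolution of $R$ is obtained by adjoining exterior variables $\theta_i$ in homological degree one, and a divided power variable $t$ in homological degree two, with $d\theta_i=y_i-x_i$ and $dt=\sum g_i\theta_i$.

Let $K^\bullet=\bigwedge^\bullet R^4$ be the Koszul complex, whose differential is the wedge product with $df=\sum\partial_if\,\theta_i$. Tensoring Tate's resolution with $R$ gives the complex with $\bigoplus_{j\geq0}K^{n-2j}t^{(j)}$ in homological degree $n$, where $\alpha t^{(j)}\mapsto(df\wedge\alpha)t^{(j-1)}$ and $t^{(-1)}=0$. Since $J$ is $\m$-primary and $R$ has depth three, $\rmH^i(K^\bullet)=0$ for $i\leq2$. Therefore
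\[
\Omega_2\cong K^2/(df\wedge K^1)\hookrightarrow K^3\qquad\text{and}\qquad\Omega_3\cong K^3/(df\wedge K^2).
\]
The first claim follows. For the second, any linear map $K^3\to K^4=R$ is given by wedging with some $\alpha\in K^1$. If it kills $df\wedge K^2$ then $\alpha\wedge df=0$, so $\alpha=s\,df$ for some $s\in R$, as $\rmH^1(K^\bullet)=0$. The image is then $sJ$.
\end{proof}

Choose a resolution $F\to R$ by finitely generated free $\Rh$-modules, and consider the complex of $\Ah$-modules
\[
L=Ae\otimes_RF\otimes_ReA=(Ae\ct eA)\otimes_{\Rh}F.
\]

\begin{lemma}\label{lem:duality}
For all $i$ there is an $R$-linear isomorphism $\Hom_{\Ah}(A,L[i])\cong\Omega_{3-i}$.
\end{lemma}
\begin{proof}
Set $\varepsilon=e\otimes e\in\Ah$, so that $\Ah\varepsilon=Ae\ct eA$ and $\varepsilon\Ah=eA\ct Ae$, whilst $\varepsilon A=eAe=R$. Take resolutions $Q\to eA$ and $Q'\to Ae$ by finitely generated free $R$-modules. Then $Q\ct Q'$ is a free $\Rh$-resolution of $\varepsilon\Ah$, and its $\Rh$-dual is $Q^*\ct Q'^*$, where $(-)^*=\Hom_R(-,R)$. Since $R$ is Gorenstein, \ref{setup:A}\eqref{A:CM} shows that $Ae\to Q^*$ and $eA\to Q'^*$ are quasi-isomorphisms. So multiplication induces an isomorphism $\Ah\varepsilon\cong\RHom_{\Rh}(\varepsilon\Ah,\Rh)$ in the derived category of $\Ah$-modules. This gives $\Rh$-linear isomorphisms
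\begin{align*}
\RHom_{\Ah}(A,L)&\cong\RHom_{\Ah}(A,\Ah\varepsilon)\otimes_{\Rh}F\tag{by \ref{lem:compare}\eqref{cmp:2}}\\
&\cong\RHom_{\Rh}(\varepsilon A,\Rh)\otimes_{\Rh}F\tag{adjunction}\\
&\cong R[-3]\otimes_{\Rh}F,
\end{align*}
where the last holds since $R$ is a Gorenstein quotient of codimension three of the Gorenstein local ring $\Rh$. Now take cohomology.
\end{proof}

\subsection{The endomorphism ring}\label{sec:reconstruct}
We can now compute the bimodule endomorphisms of $W$.

\begin{thm}\label{thm:End}
Under Setup~\textnormal{\ref{setup:AB}}, let $W$ be a doubled tilting complex. Then for $i=1,2$, the algebra homomorphism $R_i\to\End_{A,B}(W)$ is surjective with kernel $J_i$. In particular, $R_1/J_1\cong R_2/J_2$.
\end{thm}
\begin{proof}
The statement of \ref{prop:W} is unchanged on replacing $(A,B)$ by $(B^{\op},A^{\op})$, so it suffices to treat $R=R_1$ and $J=J_1$. Complete the multiplication map $L\to A$ to a triangle of complexes of $\Ah$-modules
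\begin{equation}\label{eq:Gamma}
L\to A\xrightarrow{q}\Gamma\to L[1].
\end{equation}

We first claim that $Z$ is a truncation of $\Gamma$. By the flatness noted in \S\ref{sec:prelim}, $F\otimes_ReA$ is a resolution of the $R$-$A$-bimodule $eA$ whose terms are flat over $R$. Hence $e\Gamma$ is acyclic, and $L\cong Ae\Lt_ReA$ in $\rmD(A,A)$. Since $\Acon e=0$, and $eZ$ is acyclic by \ref{lem:Z}\eqref{Z:1}, it follows that
\[
\Acon\Lt_AL=0\qquad\text{and}\qquad\Hom_{A,A}(L,Z)\cong\Hom_{R,A}(eA,eZ)=0.
\]
By the second equation, $u=v\circ q$ for some $v\colon\Gamma\to Z$ in $\rmD(A,A)$. Set $C=\cone(v)$. By the first equation $\Acon\Lt_Aq$ is invertible, so $\Acon\Lt_AC$ is isomorphic to the cone of $\Acon\Lt_Au$, which lies in degrees $\leq-5$ by \ref{lem:Z}\eqref{Z:2}. Now $C$ is bounded above and $eC$ is acyclic, so if $j$ is maximal such that $\rmH^j(C)\neq0$, then
\[
\rmH^j(\Acon\Lt_AC)\cong\Acon\otimes_A\rmH^j(C)=\rmH^j(C)\neq0.
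\]
Thus $C$ also lies in degrees $\leq-5$, and so $v$ induces an isomorphism $\tau_{\geq-3}\Gamma\cong\tau_{\geq-3}Z\cong Z$. This proves the claim.

In particular $\tau_{\geq-3}\Gamma$ is finite, and there are isomorphisms
\begin{align*}
\Hom_{\Ah}(A,\Gamma)&\cong\Hom_{\Ah}(A,\tau_{\geq-3}\Gamma)\tag{by \ref{lem:compare}\eqref{cmp:2}}\\
&\cong\HH^0(A,\tau_{\geq-3}\Gamma)\tag{by \ref{lem:compare}\eqref{cmp:1}}\\
&\cong\HH^0(A,Z)\tag{via $v$}\\
&\cong\End_{A,B}(W).\tag{by \eqref{eq:EndZ}}
\end{align*}
These spaces are finite dimensional by \ref{lem:HH}. For $r\in R$, the isomorphisms send $q\circ r$ to $u\circ r$, and then to multiplication by $r$ on $W$.

Applying $\Hom_{\Ah}(A,-)$ to \eqref{eq:Gamma}, and using \ref{lem:duality}, therefore gives an exact sequence of $R$-modules
\[
\Omega_3\to R\to\End_{A,B}(W)\to\Omega_2,
\]
whose middle map is the one in the statement. The right hand map is zero, since its source is finite dimensional and its target is torsion-free by \ref{lem:Tor}. Again by \ref{lem:Tor}, the left hand map has image $sJ$ for some $s\in R$. So $R/sJ\cong\End_{A,B}(W)$ is finite dimensional, and hence so is $R/sR$. As $R$ has Krull dimension three, $s$ must be a unit. The middle map is thus surjective with kernel $J$.
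\end{proof}

\section{Flops}

This section checks that smooth flops satisfy Setup~\ref{setup:A}, and deduces the conjecture.

\subsection{Notation}\label{sec:flopsetup}
Let $X\to\Spec R$ be a flopping contraction from a smooth complex $3$-fold, with $R$ complete local. Then $R$ is a Gorenstein terminal singularity, and hence an isolated hypersurface singularity \cite{Reid}. By \cite[\S3]{VdB2}, $X$ carries a basic tilting bundle $\mathcal{V}$ with $\mathcal{O}_X$ as a summand. Setting $M=\rmH^0(X,\mathcal{V})$, the algebra $A=\End_X(\mathcal{V})\cong\End_R(M)$ is an NCCR, so it is maximal Cohen--Macaulay over $R$ and has global dimension three. Let $e\in A$ be the projection onto the summand $R$ of $M$. The contraction algebra \cite{DW1,DW2} is $\Acon=A/AeA$, which is the stable endomorphism algebra of $M$. It is basic, with one simple module for each exceptional curve.

Since $M$ is a generator, the centre of $A$ is $R$. The three conditions in \ref{setup:A} hold for the following reasons.
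\begin{enumerate}
\item The $R$-modules $Ae\cong M$ and $eA\cong M^*$ are summands of $A$, so they are maximal Cohen--Macaulay, and in particular reflexive.
\item An NCCR of a three-dimensional Gorenstein normal local domain is $3$-Calabi--Yau \cite[2.4, 3.2]{IR}, which gives the required duality.
\item Over a three-dimensional complete local isolated hypersurface singularity, the stable endomorphism algebra of a maximal Cohen--Macaulay module is finite dimensional and symmetric \cite[7.1]{BIKR}, \cite[3.3]{August}.
\end{enumerate}

The last ingredient is the formal version of the Mather--Yau theorem.

\begin{thm}[{\cite{MY}, \cite[2.1]{GP}}]\label{thm:MY}
If $f,g\in\C[[x_1,\hdots,x_n]]$ define isolated singularities whose Tjurina algebras are isomorphic, then $\C[[x_1,\hdots,x_n]]/(f)\cong\C[[x_1,\hdots,x_n]]/(g)$.
\end{thm}

\subsection{Proof of Donovan--Wemyss}
We state the result in the form given in \cite[8.13]{KLW}. An iterated mutation of a contraction algebra means the stable endomorphism algebra of a module obtained from $M$ by a finite sequence of mutations, as in \cite{August}.

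\begin{thm}\label{thm:main}
For $i=1,2$, let $X_i\to\Spec R_i$ be a $3$-fold flopping contraction with $X_i$ smooth and $R_i$ complete local, and let $\Acon,\Bcon$ be the two contraction algebras. The following are equivalent.
\begin{enumerate}
\item $R_1\cong R_2$.
\item $\Db(\fmod\Acon)\simeq\Db(\fmod\Bcon)$.
\item Some iterated mutation of $\Bcon$ is isomorphic to $\Acon$.
\item Some crepant resolution of $\Spec R_2$ has contraction algebra isomorphic to $\Acon$.
\end{enumerate}
\end{thm}
\begin{proof}
(2)$\Rightarrow$(1) By \S\ref{sec:flopsetup}, the two NCCRs satisfy Setup~\ref{setup:AB}. A doubled tilting complex exists by \ref{prop:W}, so $R_1/J_1\cong R_2/J_2$ by \ref{thm:End}. Hence $R_1\cong R_2$ by \ref{thm:MY}.

The remaining implications were known before the conjecture was settled. For (1)$\Rightarrow$(4), the isomorphism makes $X_1$ into a crepant resolution of $\Spec R_2$. The equivalences (2)$\Leftrightarrow$(3)$\Leftrightarrow$(4) are \cite[1.1, 1.4, 1.5]{August}, which assert that three classes of algebras coincide: the basic algebras derived equivalent to $\Bcon$, the iterated mutations of $\Bcon$, and the contraction algebras of the crepant resolutions of $\Spec R_2$.
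\end{proof}

\begin{cor}[{Conjecture \cite[1.4]{DW1}}]\label{cor:single}
In the setting of \textnormal{\ref{thm:main}}, suppose that each contraction has a single exceptional curve. Then $R_1\cong R_2$ if and only if $\Acon\cong\Bcon$.
\end{cor}
\begin{proof}
Both contraction algebras are now local, and finite dimensional local algebras are derived equivalent if and only if they are isomorphic \cite[6.7.4]{Zimmermann}. So this is (1)$\Leftrightarrow$(2) in \ref{thm:main}.
\end{proof}

\end{document}
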